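\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\rg}{\operatorname{rg}}
\newcommand{\df}{\operatorname{def}}

\title{Short rainbow cycles with fewer colors than vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,t,r)$ be the largest rainbow girth of a simple edge-colored graph on $n$ vertices with $t$ color classes, each of size at least $r$. Aharoni's generalization of the Caccetta-H\"aggkvist conjecture concerns $t=n$. Clinch, Goerner, Huynh and Illingworth asked for bounds for all $t$, and the range $t<n$ had been solved for $r=2$. We treat $t=n-s$ for every $r$ and every $s\ge1$. For $n\ge r+2$, a rainbow cycle is forced exactly when $s\le r/2$. In that case, for $n\ge 10^5r^8$, we show that $f(n,n-s,r)$ is $\lceil (n-r)/d\rceil+1$ or one more, where $d$ is the least positive integer with $d(d+1)\ge r(r+1-2s)$. For $s=1$ we obtain the exact value $\lceil (n-1)/(r-1)\rceil$. We also prove that a graph on $n\ge r$ vertices with color classes of size at most $r$ and no rainbow cycle has at most $rn-\binom{r+1}{2}$ edges, extending a theorem of B\'erczi and Schwarcz for $r=2$.
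\end{abstract}

\section{Introduction and preliminaries}

All graphs in this paper are finite and simple, and their edges are colored, not necessarily properly. A \emph{color class} is the set of all edges of one color. A subgraph is \emph{rainbow} if its edges have distinct colors. The \emph{rainbow girth} $\rg(G)$ is the minimum length of a rainbow cycle of $G$, or $\infty$ if there is none. We call $G$ \emph{$r$-bounded} if every color class has at most $r$ edges. The following conjecture of Aharoni implies the Caccetta-H\"aggkvist conjecture \cite{ch} on short directed cycles:

\begin{conjecture}[\cite{adh}]\label{aharoni}
If $G$ has $n$ vertices and $n$ color classes of size at least $r$, then $\rg(G)\le\lceil n/r\rceil$.
\end{conjecture}

DeVos et al.\ \cite{devos} proved the case $r=2$. Hompe and Spirkl \cite{hs} proved the conjecture up to a constant factor. Hompe and Huynh \cite{hh} obtained the bound $n/r+O(r^5\log^2r)$, and Hao, Lei, Liu and Xu \cite{hllx} recently improved it to $n/r+5000$.

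Unlike the problem for digraphs, the rainbow problem still makes sense when the number of colors differs from the number of vertices. Let $f(n,t,r)$ be the maximum of $\rg(G)$ over all graphs $G$ with $n$ vertices and at least $t$ color classes, each of size at least $r$. We always assume $tr\le\binom n2$, so that such graphs exist.\footnote{In \cite{cghi}, parallel edges of different colors are allowed. They form rainbow cycles of length two, so this does not change $f(n,t,r)$ when $tr\le\binom n2$.} Clinch, Goerner, Huynh and Illingworth posed the following:

\begin{question}[\cite{cghi}]\label{question}
Find good upper and lower bounds on $f(n,t,r)$ for all $n$, $t$ and $r$.
\end{question}

The results of \cite{hllx,hh,hs} all require $t\ge n$. For $t<n$ it is not even clear when a rainbow cycle must exist. Apart from the case $t=3$, which is treated in \cite{cghi}, the only earlier result we know of in this range is:

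\begin{theorem}[\cite{devos}]\label{devos_thm}
We have $f(n,n-1,2)=n-1$, and $f(n,t,2)=\infty$ for $t\le n-2$.
\end{theorem}

Our main result answers Question \ref{question} in the range $t<n$ for every $r$. It decides finiteness for all values of the parameters, and gives the finite values to within one when $n$ is large.

\begin{theorem}\label{main}
Let $n,r,s$ be positive integers with $s<n$ and $r(n-s)\le\binom n2$.
\begin{enumerate}
\item[(i)] $f(n,n-s,r)=\infty$ if and only if $n\le r+1$ or $s>r/2$.
\item[(ii)] Suppose $s\le r/2$, and let $d,\sigma$ be the unique integers with $0\le\sigma<d$ and $\binom{r+1}{2}-rs=\binom{d+1}{2}-\sigma$. If $n\ge10^5r^8$, then
\[
\left\lceil\frac{n-r}{d}\right\rceil+1\;\le\; f(n,n-s,r)\;\le\;\left\lceil\frac{n-r+\sigma}{d}\right\rceil+1 .
\]
\end{enumerate}
\end{theorem}

The two bounds in (ii) agree for $d-\sigma$ of the $d$ residue classes of $n$ modulo $d$, and so they always agree when $\sigma=0$. For example, for large $n$ we get
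\[
f(n,n-1,r)=\left\lceil\frac{n-1}{r-1}\right\rceil\quad(r\ge2)
\qquad\text{and}\qquad f(n,n-3,6)=\left\lceil\frac n2\right\rceil-2 .
\]
One might expect each missing color to lower the denominator by one, so that $d=r-s$. This holds only while $\binom{s+1}{2}<r$. In general $d$ is roughly $\sqrt{r^2-2rs}$.

We deduce Theorem \ref{main} from two results on $r$-bounded graphs, in which the color classes may have different sizes. Define
\[
M(n,r)=\sum_{i=0}^{n-1}\min\{i,r\}.
\]
Thus $M(n,r)=\binom n2$ for $n\le r+1$, and $M(n,r)=rn-\binom{r+1}{2}$ for $n\ge r$.

\begin{theorem}\label{exist}
Let $G$ be an $r$-bounded graph with $n$ vertices and more than $M(n,r)$ edges. Then $\rg(G)\le n-r+1$.
\end{theorem}

\begin{theorem}\label{edges}
Let $0\le\sigma<d<r$ and $n\ge10^5r^8$ be integers. Let $G$ be an $r$-bounded graph with $n$ vertices and at least $M(n,r)+\binom{d+1}{2}-\sigma$ edges. Then $\rg(G)\le\lceil (n-r+\sigma)/d\rceil+1$.
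\end{theorem}

Both the number of edges and the length in Theorem \ref{exist} are best possible, and Theorem \ref{edges} is tight for $\sigma=0$. For $r=2$, the existence of a rainbow cycle in Theorem \ref{exist} is due to B\'erczi and Schwarcz \cite{bsch}. The analogous extremal problem for rainbow triangles was solved for large $n$ by Aharoni, DeVos and Holzman \cite{adh}.

Section 2 contains the proof of Theorem \ref{exist} and the constructions. Section 3 contains the proofs of Theorems \ref{edges} and \ref{main}, and Section 4 lists some open problems.

Our approach to Theorem \ref{edges} is based on the key idea of Hompe and Spirkl \cite{hs}, which is to count the vertices that are not centers of large monochromatic stars. If there are many, then deleting a random set of them leaves far more colors than vertices, and a girth bound applies. If there are few, then the graph is close to a digraph. In our setting the second case begins with a shortage of colors, and we make it up by deleting a minimal set $X$ of vertices. Theorem \ref{exist} shows that $|X|\le r-d$, which is where the value of $d$ comes from. An exchange argument then shows that either there is a short rainbow cycle or $G-X$ comes from a digraph.

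We use three known results. Logarithms are to base $2$. For a digraph $D$ and an integer $d\ge1$, let $\df_d(D)=\sum_{v\in V(D)}\max\{0,d-\deg^+(v)\}$.

\begin{theorem}[\cite{bs}]\label{bs_thm}
If $n\ge4$ and $k\ge2$, then every graph with $n$ vertices and $n+k$ edges has a cycle of length at most $\frac{2(n+k)}{3k}(\log k+\log\log k+4)$.
\end{theorem}

\begin{theorem}[\cite{shen}]\label{shen_thm}
Let $D$ be a simple digraph on $N\ge1$ vertices with no sink, and let $g$ be the length of its shortest directed cycle. If $g\ge2d-1$, then $N\ge d(g-1)+1-\df_d(D)$. Consequently,
\[
g\le\max\left\{2d-2,\ \left\lceil\frac{N+\df_d(D)}{d}\right\rceil\right\}.
\]
\end{theorem}

\begin{theorem}[\cite{cfwz}]\label{partition}
Let $m_1\ge\dots\ge m_k$ be positive integers with sum $\binom{N+1}{2}$, and suppose $m_i\ge N$ for all $i<k$. Then $\{1,\dots,N\}$ has a partition into $k$ sets with sums $m_1,\dots,m_k$.
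\end{theorem}

\section{$rn-\binom{r+1}{2}$ edges}

We begin by showing how to remove one vertex and one color without shrinking any other color class. Chv\'atal and Szemer\'edi \cite{cs} used a similar rerouting in digraphs. What makes it work for arbitrary colorings is the choice of a largest monochromatic star.

\begin{lemma}\label{eliminate}
Let $G$ be a graph with at least one edge and no rainbow triangle. Then there are a color $c$ and a graph $G'$ with $|V(G')|=|V(G)|-1$ such that $c$ does not appear in $G'$, every other color has the same number of edges in $G'$ as in $G$, and $\rg(G)\le\rg(G')+1$.
\end{lemma}

\begin{proof}
Choose a vertex $v$ and a color $c$ so that the number of edges of color $c$ at $v$ is maximum. Let $B$ be the set of neighbors of $v$ along edges of color $c$, and let $Y$ be the set of its other neighbors. For $y\in Y$, let $a(y)\ne c$ be the color of $vy$.

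For each $y\in Y$ there is a vertex $b_y\in B$ such that $yb_y$ is not an edge of color $a(y)$, since otherwise $y$ would be incident with $|B|+1$ edges of that color. If $yb_y$ is an edge at all, then its color is $c$, because the triangle $vyb_y$ is not rainbow.

To form $G'$, delete $v$ and all edges of color $c$, and then add a \emph{new} edge $yb_y$ of color $a(y)$ for each $y\in Y$. By the previous paragraph $G'$ is simple. Each new edge $yb_y$ replaces $vy$, so every color other than $c$ keeps its size.

Let $C$ be a rainbow cycle of $G'$. If $C$ has no new edge, it is a rainbow cycle of $G$. Otherwise, let $yb_y$ be a new edge of $C$. This is the only new edge at $y$. Walk along $C$ from $y$, away from $b_y$, until the first vertex $z\ne y$ that is incident with a new edge of $C$. The path $P$ traversed is a rainbow path of $G-v$ that avoids the colors $c$ and $a(y)$. If $z\in B$, then $vz$ has color $c$. If $z\in Y$, then $zb_z$ is a second new edge of $C$, so the color $a(z)$ of $vz$ differs from $a(y)$ and does not appear on $P$. In both cases $P$, $zv$ and $vy$ form a rainbow cycle of $G$ of length at most $|C|+1$.
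\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
We use induction on $n$. Since $M(n,r)<|E(G)|\le\binom n2$, we have $n\ge r+2$. So we are done if $G$ has a rainbow triangle. Otherwise, the graph $G'$ from Lemma \ref{eliminate} is $r$-bounded and has more than $M(n,r)-r=M(n-1,r)$ edges. Hence $\rg(G')\le n-r$, and $\rg(G)\le n-r+1$.
\end{proof}

The next two lemmas provide the lower bounds.

\begin{lemma}\label{acyclic}
For all $n\ge0$ and $r\ge1$, there is an $r$-bounded graph with $n$ vertices, $M(n,r)$ edges and no rainbow cycle, in which $\lfloor M(n,r)/r\rfloor$ color classes have size $r$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Take vertices $v_0,\dots,v_{n-1}$, and for $i\ge1$ join $v_i$ to $v_0,\dots,v_{\min\{i,r\}-1}$ by edges of color $i$. On any cycle, the two edges at the vertex of largest index have the same color.

The classes with fewer than $r$ edges have sizes $1,\dots,N$, where $N=\min\{n,r\}-1$. By Theorem \ref{partition}, we can merge them into classes of size exactly $r$ and at most one smaller class. Merging colors creates no rainbow cycle.
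\end{proof}

We will often use the following identity, valid for $1\le d\le r\le n$ and $m=r-d$:
\begin{equation}\label{identity}
M(n,r)+\binom{d+1}{2}=r(n-m)+\binom m2 .
\end{equation}
The construction below generalizes the wheel used in \cite{devos} to prove Theorem \ref{devos_thm}.

\begin{lemma}\label{wheel}
Let $1\le d\le r$, $m=r-d$ and $n>r+d$. There is an $r$-bounded graph $G$ with $n$ vertices and $M(n,r)+\binom{d+1}{2}$ edges, in which $n-m+\lfloor\binom m2/r\rfloor$ color classes have size $r$, such that $\rg(G)\ge\lceil(n-r)/d\rceil+1$.
\end{lemma}

\begin{proof}
Let $B$ be the graph on $m$ vertices given by Lemma \ref{acyclic}; it has $\binom m2$ edges. Add the elements of $\mathbb Z/N\mathbb Z$ as new vertices, where $N=n-m>2d$. Give each new vertex $i$ a new color, and use it to join $i$ to $i+1,\dots,i+d$ and to all vertices of $B$. The number of edges is correct by \eqref{identity}.

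A rainbow cycle $C$ is not contained in $B$, so it has $j\ge1$ new vertices. It has at most $j$ edges with new colors, since the color of $i$ appears only at $i$. If $C$ met $B$, then at least $j+1$ of its edges would have a new end, and hence a new color. So $C$ avoids $B$ and uses the color of each of its vertices once. It therefore moves around $\mathbb Z/N\mathbb Z$ by steps in $\{1,\dots,d\}$, and its length is at least $\lceil N/d\rceil=\lceil(n-r)/d\rceil+1$.
\end{proof}

Lemma \ref{acyclic} and the case $d=1$ of Lemma \ref{wheel} show that Theorem \ref{exist} is best possible. Lemma \ref{wheel} also shows that Theorem \ref{edges} is tight for $\sigma=0$.

\section{$n-s$ colors}

Let $r\ge2$ and let $G$ be $r$-bounded. Adapting a definition from \cite{hs}, we call a vertex $v$ \emph{dominated} if some color class is a star with $r$ edges and center $v$. For each dominated vertex $v$, fix one such class and call it the \emph{chosen star} of $v$. A color is \emph{spare} if it is not the color of a chosen star. Let $S$ be the set of dominated vertices, and let $H=V(G)\setminus S$.

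Our first lemma handles the case where $H$ is large, by the random deletion of \cite{hs}. The observation that two deletions are needed to destroy a color also appears in \cite{hllx,hh}.

\begin{lemma}\label{many}
Let $r\ge2$, and let $G$ be an $r$-bounded graph with $n$ vertices and at least $rn-r^2$ edges. If $|H|\ge320r^3$, then $\rg(G)\le n/r+8r$.
\end{lemma}

\begin{proof}
Let $k=8r^2$. It suffices to find a set $U\subseteq V(G)$ such that at least $|U|+k$ colors appear in $G[U]$. Indeed, then $|U|\ge4$, and we can apply Theorem \ref{bs_thm} to $|U|+k$ edges of distinct colors. Since $\log k+\log\log k+4\le10+4\log r\le12r$, this gives a rainbow cycle of length at most $(n+k)/r$.

Let $t$ be the number of colors. We may assume $t<n+k$, and counting edges gives $t\ge n-r$. The number of color classes with fewer than $r$ edges is at most $rt-|E(G)|\le rk+r^2\le9r^3$. There are $t-|S|\ge|H|-r$ spare colors, so at least $|H|-r-9r^3$ spare colors have exactly $r$ edges.

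Let $T$ contain each vertex of $H$ independently with probability $p=1/12$. Delete $T$. Then, for as long as possible, delete a vertex of $S$ whose chosen star has lost all its leaves. Let $U$ be the set of remaining vertices. The chosen star of every vertex in $U\cap S$ has an edge in $G[U]$.

Each $v\in S$ is deleted with probability at most $p^2$. To see this, let $R$ be the set of vertices that can be reached from $v$ by moving repeatedly from the center of a chosen star to a leaf. If $v$ is deleted, then so is all of $R$, and the first vertex of $R\cap S$ to be deleted has all $r$ of its leaves in $R\cap H$. So $v$ can be deleted only if $|R\cap H|\ge2$ and $R\cap H\subseteq T$.

Now consider a spare color class with $r$ edges. It contains two disjoint edges, or is a triangle, or is a star with center in $S$. In each case it contains a set of edges, spanning at most four vertices, that is not covered by any single vertex of $H$. If the color does not appear in $G[U]$, then among these vertices we have deleted one from $S$ or two from $H$. This has probability at most $\max_{0\le a\le4}\bigl(a+\binom{4-a}{2}\bigr)p^2=1/24$.

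The number of colors in $G[U]$ minus $|U|$ therefore has expectation at least
\[
\frac{23}{24}\bigl(|H|-r-9r^3\bigr)-\frac{11}{12}|H|\;\ge\;\frac{|H|}{24}-r-9r^3\;\ge\;8r^2 ,
\]
and so a suitable set $U$ exists.
\end{proof}

The second lemma is for graphs that are close to digraphs. It is a variant of the argument of Hompe and Huynh \cite[Section 5]{hh}, from which we take two ideas: absorb all in-neighbors of a set when there are many, and follow lowest out-neighbors otherwise. We give a full proof, because we need to allow color classes of size one and we need the saving $j$.

\begin{lemma}\label{few}
Let $b,d\ge1$ be integers, let $G$ be a graph on $n\ge1$ vertices, and let $Z\subseteq V(G)$ with $|Z|\le b$. Suppose that for each $v\notin Z$ we are given a monochromatic star with $d$ edges and center $v$, that these stars have distinct colors, and that at least $|Z|$ other colors appear in $G$. If exactly $j$ of the stars have a leaf in $Z$, then
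\[
\rg(G)\le\frac{n-j}{d}+11bd .
\]
\end{lemma}

\begin{proof}
Orient the given stars away from their centers to obtain a digraph $D$ on $V(G)$. Its directed cycles are rainbow. We construct a sequence of disjoint \emph{blocks} of vertices. The first is $Z$, and the second consists of the $j$ vertices with an out-neighbor in $Z$. Given the union $A$ of the blocks so far, let $Y$ be the set of vertices outside $A$ with an out-neighbor in $A$.
\begin{itemize}
\item If $|Y|\ge4bd$, then $Y$ is the next block, and we call it \emph{wide}.
\item Otherwise, if some $u\notin A$ has all its out-neighbors in $A$, then $\{u\}$ is the next block, and we call $u$ \emph{narrow}.
\item Otherwise we stop.
\end{itemize}
Suppose we stop with $A\ne V(G)$. Then $D-A$ has at most $n-j$ vertices and no sink, and $\df_d(D-A)\le d|Y|\le4bd^2$. Theorem \ref{shen_thm} gives the required cycle. So we may assume that the blocks cover $V(G)$, which implies $Z\ne\emptyset$. If there are $\nu$ narrow vertices and $\omega$ wide blocks, then
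\begin{equation}\label{blocks}
\nu+4bd\,\omega\le n-j .
\end{equation}

Order the vertices block by block, with $Z$ lowest. If $u$ is narrow, let $N(u)$ be the set of its $d$ out-neighbors. For any other $u\notin Z$, let $N(u)$ consist of one out-neighbor of $u$ in an earlier block. Let $p(u)$ be the lowest vertex of $N(u)$. For a vertex $x$, let $Q(x)$ be the path $x,p(x),p(p(x)),\dots$, stopped when it reaches $Z$. The \emph{shadow} of $x$ consists of $x$ and the sets $N(u)$ for $u\in V(Q(x))\setminus Z$. These sets $N(u)$ are pairwise disjoint, since $N(u)$ lies in the interval $[p(u),u)$. No vertex of the shadow is above $x$.

Choose $|Z|$ edges with distinct colors not used by the stars, and let $P$ be the set of their ends, so $|P|\le2b$. We build a set $F$ of arcs leading from $P$ to $Z$. Initially the vertices of $P$ are \emph{active}. While the shadows of the active vertices are not pairwise disjoint, we perform the following round. Let $w$ be the highest vertex in two of these shadows, say those of $x$ and $x'$. For each $y\in\{x,x'\}\setminus\{w\}$, we have $w\in N(u)$ for some $u$ on $Q(y)$, and $u$ is the last vertex of $Q(y)$ above $w$. Add to $F$ the \emph{piece} consisting of $Q(y)$ up to $u$, followed by the arc $uw$. Call $u$ \emph{exceptional}, and let the \emph{territory} of this piece be the part of the shadow of $y$ above $w$. Then deactivate $x$ and $x'$, and activate $w$.

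Each round reduces the number of active vertices, so there are fewer than $2b$ rounds and at most $4b$ exceptional vertices. When the rounds end, add to $F$ the piece $Q(y)$ for each active $y$, with the shadow of $y$ as its territory.

After a round at $w$, the active shadows are disjoint above $w$ and avoid the territories just assigned. All later rounds take place at or below $w$, so the vertices they activate have no shadow above $w$. Hence the territories are pairwise disjoint. The tail of each arc of $F$ lies in the territory of its piece, and if this tail $u$ is not exceptional, then so does $N(u)$. It follows that:
\begin{itemize}
\item each vertex is the tail of at most one arc of $F$;
\item $F$ is the union of the at most $2b$ paths that lead from the vertices of $P$ to $Z$ along $F$, and every arc of $F$ goes to an earlier block;
\item the sets $N(u)$ for the non-exceptional tails $u$ are pairwise disjoint.
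\end{itemize}

We now count the tails. Each path meets each block at most once, so at most $2b(\omega+1)$ tails are not narrow. At most $4b$ tails are exceptional. Let $u$ be any other tail, so that its arc is $up(u)$. If $N(u)$ meets a wide block or one of the first two blocks, then this arc goes from after that block into it or before it. Each path does so at most once per block, so there are at most $2b(\omega+2)$ such tails. For each remaining tail, $N(u)$ consists of $d$ narrow vertices, so there are at most $\nu/d$ of these. By \eqref{blocks},
\[
|F|\le\frac\nu d+4b\omega+10b\le\frac{n-j}{d}+10b .
\]
The arcs of $F$ and the $|Z|$ chosen edges form a rainbow graph whose vertex set consists of $Z$ and the tails. It has $|F|+|Z|$ vertices and equally many edges, so it contains a cycle of length at most $(n-j)/d+11b$.
\end{proof}

We can now prove Theorem \ref{edges}.

\begin{proof}[Proof of Theorem \ref{edges}]
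Let $m=r-d\ge1$. By \eqref{identity}, our hypothesis is
\begin{equation}\label{count}
|E(G)|\ge r(n-m)+\binom m2-\sigma>r(n-m)+\binom m2-d ,
\end{equation}
and our goal is $\rg(G)\le\lceil(n-m+\sigma)/d\rceil$. Since $d(d+1)\le r^2$ and $n\ge10^5r^8$, we may assume that
\begin{equation}\label{long}
\rg(G)>\frac{n-m}{d}\ge\frac{n}{d+1}+5\cdot10^4r^6 .
\end{equation}
Let $b=320r^3$ and $L=11br^2$. As $|E(G)|\ge rn-r^2$ and $d+1\le r$, Lemma \ref{many} gives $|H|<b$. In particular, $G[H]$ has no rainbow cycle.

Call a set $X\subseteq H$ \emph{admissible} if at least $|H\setminus X|$ spare colors appear in $G-X$. The set $H$ itself is admissible.

\begin{claim}\label{c1}
If $X$ is admissible and $|X|\le m$, then more than $L$ chosen stars have $m$ leaves in $X$. In particular, $|X|=m$.
\end{claim}

\begin{proof}
Suppose that at most $L$ do, and let $Z'$ consist of their centers together with $H\setminus X$. In $G-X$, the chosen star of every vertex outside $Z'$ keeps at least $d+1$ edges. The chosen stars of the vertices in $Z'\cap S$ keep $d\ge1$ edges, so their colors and the spare colors provide at least $|Z'|$ other colors. Lemma \ref{few}, with parameters $b+L\le3600r^5$ and $d+1\le r$, gives $\rg(G)\le n/(d+1)+4\cdot10^4r^6$. This contradicts \eqref{long}.
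\end{proof}

From now on, let $X$ be an inclusion-minimal admissible set, and let $Z=H\setminus X$. By Claim \ref{c1}, $X$ is nonempty. Call an edge \emph{outer} if it has an end outside $X$.

\begin{claim}\label{c2}
Exactly $|Z|$ spare colors appear in $G-X$, and no other spare color has an outer edge. Moreover, $|X|=m$.
\end{claim}

\begin{proof}
For each $x\in X$, the set $X\setminus\{x\}$ is not admissible, so at most $|Z|$ spare colors appear in $G-(X\setminus\{x\})$. At least $|Z|$ appear already in $G-X$, and the first assertion follows.

Thus the outer edges use at most $|S|+|Z|=n-|X|$ colors. Since $G[X]$ has no rainbow cycle, Theorem \ref{exist} gives
\[
|E(G)|\le r(n-|X|)+M(|X|,r)=rn-\sum_{i=0}^{|X|-1}\max\{0,r-i\}.
\]
If $|X|\ge m+1$, then the right side is at most $r(n-m)+\binom m2-d$, contrary to \eqref{count}. So $|X|\le m$, and equality holds by Claim \ref{c1}.
\end{proof}

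\begin{claim}\label{c3}
Fewer than $L$ chosen stars have a leaf in $Z$.
\end{claim}

\begin{proof}
From each chosen star, keep $d$ leaves outside $X$, including a leaf in $Z$ whenever there is one. If the claim fails, then Lemma \ref{few} applied to $G-X$ gives
\[
\rg(G)\le\frac{n-m-L}{d}+11bd\le\frac{n-m}{d},
\]
contrary to \eqref{long}.
\end{proof}

The vertices of $X$ are therefore leaves of many chosen stars, while those of $Z$ are leaves of few. We exploit this by exchanging a vertex of $X$ for a vertex of $Z$. Let $\mathcal C$ be the set of the $|Z|$ spare colors that appear in $G-X$.

\begin{claim}\label{c4}
There is a bijection $z\mapsto a_z$ from $Z$ to $\mathcal C$ such that every outer edge of color $a_z$ is incident with $z$.
\end{claim}

\begin{proof}
For $x\in X$ and $z\in Z$, let $X_{x,z}=(X\setminus\{x\})\cup\{z\}$. A star with $m$ leaves in $X_{x,z}$ has $z$ as a leaf. By Claims \ref{c1} and \ref{c3}, $X_{x,z}$ is not admissible, so some color of $\mathcal C$ does not appear in $G-X_{x,z}$. Say that $z$ \emph{holds} a color $a\in\mathcal C$ if $a$ does not appear in $G-X_{x,z}$ for some $x\in X$. Then every vertex of $Z$ holds at least one color.

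If $z$ holds $a$, then $z$ is incident with every edge of color $a$ in $G-X$. So a color is held by at most two vertices, and if it is held by both $z$ and $z'$, then $zz'$ is its only edge in $G-X$. In that case we call the color \emph{shared}.

Suppose that $z$ holds exactly one color $a$. Then $a$ is absent from $G-X_{x,z}$ for every $x\in X$, so every outer edge of color $a$ is incident with $z$. We show that $a$ is not shared. If $z'\ne z$ also held $a$, then $a$ would be absent from $G-X_{x,z'}$ for some $x$, and so $xz$ would not be an edge of color $a$. The outer edges of color $a$ would then be $zz'$ and at most $m-1$ edges from $z$ to $X$. By Claim \ref{c2}, this would give
\[
|E(G)|\le r(n-m-1)+m+\binom m2=r(n-m)+\binom m2-d,
\]
contrary to \eqref{count}.

Let $\ell$ be the number of shared colors, and suppose $\ell\ge1$. Their edges in $G-X$ form a rainbow subgraph of $G[H]$, which is a forest and so has at least $\ell+1$ vertices. By the previous paragraph, each of these vertices holds at least two colors. So there are at least $|Z|+\ell+1$ pairs $(z,a)$ such that $z$ holds $a$. Counting by colors gives at most $|\mathcal C|+\ell=|Z|+\ell$ such pairs, a contradiction.

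Hence no color is shared. Since $|\mathcal C|=|Z|$, each $z\in Z$ holds exactly one color $a_z$, and these colors are distinct. We have already seen that every outer edge of color $a_z$ is then incident with $z$.
\end{proof}

For $v\in S$, let $a_v$ be the color of its chosen star. By Claims \ref{c2} and \ref{c4}, every outer edge has color $a_v$ for exactly one $v\notin X$, and is incident with that $v$. Orient each edge of $G-X$ away from this vertex. The resulting digraph $D$ has $n-m$ vertices, and its directed cycles are rainbow. It has no sink, since every color $a_v$ appears in $G-X$. The number of outer edges of color $a_v$ is at most
\[
\min\{r,\deg_D^+(v)+m\}=r-\max\{0,d-\deg_D^+(v)\}.
\]
Therefore $|E(G)|\le\binom m2+r(n-m)-\df_d(D)$, and \eqref{count} gives $\df_d(D)\le\sigma$. As $2d-2\le(n-m)/d$, Theorem \ref{shen_thm} yields a directed cycle of length at most $\lceil(n-m+\sigma)/d\rceil$, as required.
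\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Deleting edges cannot decrease the rainbow girth. So, for upper bounds on $f(n,n-s,r)$, we may assume that there are exactly $n-s$ color classes, each of size exactly $r$.

By Theorem \ref{exist} and Lemma \ref{acyclic}, $f(n,n-s,r)=\infty$ if and only if $r(n-s)\le M(n,r)$. For $n\le r+1$ this inequality holds by assumption. For $n\ge r+2$ it is equivalent to $s\ge(r+1)/2$. This gives (i).

For (ii), we have $0<\binom{r+1}{2}-rs\le\binom r2$, so $1\le d<r$. Also,
\[
r(n-s)=M(n,r)+\binom{d+1}{2}-\sigma ,
\]
so the upper bound follows from Theorem \ref{edges}. With $m=r-d$, the same equation and \eqref{identity} give $\binom m2\ge r(m-s)$. Hence the graph of Lemma \ref{wheel} has at least $n-s$ color classes of size $r$, and keeping only these classes gives the lower bound.
\end{proof}

\section{Further Work}

Theorem \ref{main} leaves a gap of one for $\sigma$ of the $d$ residue classes of $n$. This gap enters only in the final application of Theorem \ref{shen_thm}. A positive answer to the following question would close it, and show that the lower bound is the exact value for all large $n$.

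\begin{question}
Fix $d$, and let $N$ be large. Does every simple digraph $D$ with $N$ vertices, no sink and $\df_d(D)<d$ have a directed cycle of length at most $\lceil N/d\rceil$?
\end{question}

We have not tried to optimize the condition $n\ge10^5r^8$. For smaller $n\ge r+2$, Theorem \ref{exist} still gives $f(n,n-s,r)\le n-r+1$ when $s\le r/2$. It would be interesting to know whether $f(n,n-s,r)\le(n-r)/d+C$ for an absolute constant $C$ and all such $n$, in analogy with \cite{hllx}. Formally setting $s=0$ in Theorem \ref{main}(ii) gives $d=r$, $\sigma=0$ and the bound of Conjecture \ref{aharoni}. Our exchange argument needs $X\ne\emptyset$, so it does not apply to that case.

Finally, Theorem \ref{exist} says that in an $r$-bounded graph with no rainbow cycle, any $\nu\ge r$ vertices span at most $r\nu-\binom{r+1}{2}$ edges. This is Maxwell's necessary condition for independence in the generic $r$-dimensional rigidity matroid. For $r=2$ the condition is also sufficient, and this is how the result is stated in \cite{bsch}. Is every $r$-bounded graph with no rainbow cycle independent in this matroid when $r\ge3$?

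\end{document}
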